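\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts,amsthm,amsmath,hyperref}
\usepackage[T1]{fontenc}
\usepackage[centering]{geometry}

\newcommand{\Z}{\mathbb{Z}}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]

\theoremstyle{plain}
\newtheorem{thm}[defin]{Theorem}
\newtheorem*{thm-other}{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{cor}[defin]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[defin]{Remark}

\begin{document}


\title[Reflections of arithmetic progressions]{Reflections of arithmetic progressions and a torsion-free solvable group with few subquotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Le Boudec and Matte Bon proved that a finitely generated torsion-free solvable group can have infinite rank while all of its finitely generated torsion-free metabelian subquotients are virtually abelian. We give a short and elementary proof of their theorem. The example is generated by two explicit permutations of a half-plane in $\Z^2$, and its properties are read off from the formula for a product of reflections of the line.
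\end{abstract}

\maketitle

\section{Introduction}

A \textbf{subquotient} of a group is a quotient of one of its subgroups. A solvable group has \textbf{infinite rank} if there is no uniform bound on the number of elements needed to generate its finitely generated (fg) subgroups. For fg solvable groups, P.~Kropholler showed that infinite rank is always visible in a metabelian subquotient.

\begin{thm-other}[\cite{Kro84}]
Every fg solvable group of infinite rank has the wreath product $C_p\wr\Z$ among its subquotients, for at least one prime $p$.
\end{thm-other}

When the group is torsion-free, one might hope to find a fg metabelian subquotient of infinite rank that is torsion-free as well. Le Boudec and Matte Bon showed that this can fail \cite[Theorem 1.1]{LBMB}. The aim of this note is to give a simpler proof of their result, with the following example. On the set $X=\{(x,n)\in\Z^2 : n\geq 0\}$, consider the permutations
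\[
t(x,n)=(x+1,n),\qquad\qquad
s(x,n)=\begin{cases}(-x,n)&\text{if }x\in n\Z,\\ (x,n)&\text{otherwise.}\end{cases}
\]

\begin{thm}\label{thm-main}
The group $G=\langle t,\,sts\rangle$ is solvable of derived length $3$, and:
\begin{enumerate}
\item\label{item-tf} it is torsion-free;
\item\label{item-rank} it has a free abelian normal subgroup of infinite rank;
\item\label{item-subq} all of its fg torsion-free metabelian subquotients are virtually abelian.
\end{enumerate}
\end{thm}

Applying (\ref{item-subq}) to subgroups, one recovers the corollary drawn in \cite{LBMB}.

\begin{cor}
The fg torsion-free solvable group $G$ has infinite rank, although its fg metabelian subgroups are all virtually abelian.
\end{cor}

If torsion is allowed, related examples were known earlier. Fg solvable groups of infinite torsion-free rank with no subquotient $\Z\wr\Z$ were first constructed by Kropholler. We refer to Jacoboni--Kropholler \cite{JK} for that construction and for the structure theory of such groups.

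\textbf{On the construction}. The groups of \cite{LBMB} are subgroups of a product $\Z\times\prod_n (D\wr C_{k_n})$, with $D$ the infinite dihedral group. They descend from constructions of Kropholler, Brieussel \cite{Bri} and Brieussel--Zheng \cite{BZ}. Two ideas are taken here from \cite{LBMB}. One is to use infinite dihedral groups to extend $C_2\wr\Z$ by a subgroup whose elements have finite conjugacy classes. The other is to rule out torsion by looking at the two extreme points of a lamp configuration. The map $x\mapsto -x$ on $n\Z$, extended by the identity, is a class reflection in the sense of Kohl \cite{Kohl}.

The proof is simplified in three places. First, the group involves no auxiliary sequences, and one formula, (\ref{e-action}) below, describes all the elements we need. The extra central factor of \cite{LBMB} is replaced by keeping only the words with an even number of letters $s$. Second, the proof in \cite{LBMB} determines the FC-center (the subgroup of elements with finitely many conjugates) by an induction on commutators, and then identifies the quotient. We need neither step. It is enough to know that squares have finitely many conjugates in the kernel of a map onto $\Z$, and this holds because two distinct integers lie together in only finitely many arithmetic progressions. Third, subquotients are handled by a direct argument of a few lines. It replaces the three results invoked in \cite[\S 2.1]{LBMB}: P.~Hall's maximal condition for normal subgroups of fg metabelian groups, the commutativity of torsion-free FC-groups, and the absence of torsion in the quotient of a torsion-free nilpotent group by its center.

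\section{Proofs}

\subsection{Torsion-free metabelian subquotients}

We start with the criterion that will give (\ref{item-subq}). It plays the role of \cite[Proposition 2.3]{LBMB}.

\begin{prop}\label{p-criterion}
Let $K$ be a group with a normal subgroup $N$ such that $K/N$ is cyclic and, for every $x\in N$, the element $x^2$ has finitely many conjugates in $K$. Then all fg torsion-free metabelian subquotients of $K$ are virtually abelian.
\end{prop}

\begin{proof}
The hypothesis passes to subgroups (intersect with $N$) and to quotients (take the image of $N$). So we may assume that $K$ itself is fg, torsion-free and metabelian.

The derived subgroup $K'$ is torsion-free abelian, so distinct conjugates of an element $c\in K'$ have distinct squares. As $K'\leq N$, it follows that $c$ has finitely many conjugates. Now $K'$ is generated by the conjugates of the commutators of a finite generating set of $K$. These conjugates form a finite set permuted by $K$, so the centralizer $C$ of $K'$ has finite index in $K$.

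Let $x\in C\cap N$ and $y\in C$. Since $x^2$ has finitely many conjugates, it commutes with $y^m$ for some $m\geq1$. Since $[x,y]\in K'$ commutes with $x$ and $y$, we get $[x,y]^{2m}=[x^2,y^m]=1$, and hence $[x,y]=1$. Thus $C\cap N$ is central in $C$. The quotient $C/(C\cap N)$ is cyclic, so $C$ is abelian.
\end{proof}

\subsection{Notation}

We call $\Z\times\{n\}\subset X$ the \textbf{row} $n$. For $n\geq1$, this row is the disjoint union of the $n$ sets $(j+n\Z)\times\{n\}$, which we call \textbf{progressions} and identify with the corresponding subsets of $\Z$. Permutations are composed from right to left.

For $i\in\Z$, put $s_i=t^ist^{-i}$. This involution fixes row $0$ pointwise and preserves every progression $P$. It acts on $P$ as the reflection $x\mapsto 2i-x$ if $i\in P$, and as the identity otherwise.

\subsection{The group}

An element of $G$ is a word in $s,t^{\pm1}$ with an even number of letters $s$. Moving the letters $t^{\pm1}$ to the right, we can write it as $s_{i_1}\cdots s_{i_k}t^m$ with $k$ even, and it then translates row $0$ by $m$. Let $N$ be the kernel of the action of $G$ on row $0$. Then $G/N\simeq\Z$, and every $g\in N$ has an expression
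\begin{equation}\label{e-word}
g=s_{i_1}\cdots s_{i_k},\qquad k\text{ even}.
\end{equation}
Given a progression $P$, let $j_1,\dots,j_r$ be the subsequence of $i_1,\dots,i_k$ formed by the terms that lie in $P$. Composing the corresponding reflections, we see that $g$ acts on $P$ by
\begin{equation}\label{e-action}
x\longmapsto(-1)^r x+2\,(j_1-j_2+j_3-\dots\pm j_r).
\end{equation}

\begin{defin}
Let $A$ be the subgroup of elements of $N$ that act by a translation on every progression, and trivially on all but finitely many progressions.
\end{defin}

\begin{prop}\label{p-squares}
The following hold:
\begin{enumerate}
\item[(a)] $g^2\in A$ for every $g\in N$;
\item[(b)] $A$ is normal in $G$, and each of its elements has finitely many conjugates in $G$;
\item[(c)] $A$ is free abelian of infinite rank.
\end{enumerate}
\end{prop}

\begin{proof}
(a) By (\ref{e-action}), $g^2$ acts on every progression by a translation. If $n$ exceeds all the differences between the indices in (\ref{e-word}), then a progression of row $n$ contains at most one of the values $i_1,\dots,i_k$. So $g$ acts on it as a power of a single reflection, and $g^2$ acts trivially.

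(b) An element $h\in G$ permutes the progressions of each row, and maps each of them to its image by a map of the form $x\mapsto\pm x+c$. So if $g\in A$ translates $P$ by $v$, then $hgh^{-1}$ translates $h(P)$ by $\pm v$. Hence $hgh^{-1}\in A$. Since $g$ moves only finitely many rows, and each row has finitely many progressions, there are only finitely many possibilities for $hgh^{-1}$.

(c) Recording the translation on each progression embeds $A$ in a direct sum of copies of $\Z$, so $A$ is free abelian. For $n\geq1$, the element $s_0s_n=(sts)^nt^{-n}$ lies in $N$. Its square lies in $A$ by (a), and translates the progression $n\Z$ of row $n$ by $-4n$. As a fg subgroup of $A$ moves only finitely many rows, $A$ is not fg.
\end{proof}

\subsection{Torsion-freeness}

\begin{prop}\label{p-torsion}
The only element of finite order in $G$ is the identity.
\end{prop}

\begin{proof}
Let $g\in G$ have finite order. Then $g\in N$, because $G/N\simeq\Z$. Write $g$ as in (\ref{e-word}), and let $E$ be the set of integers that occur an odd number of times among $i_1,\dots,i_k$. Since $k$ is even, so is $|E|$.

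Suppose that $E$ is non-empty. Conjugation by $t$ shifts all the indices, so we may assume that $\min E=0$. Then $n=\max E$ is positive. Apply (\ref{e-action}) to the progression $P=n\Z$ of row $n$. The only elements of $P$ that occur an odd number of times are $0$ and $n$. Hence $r$ is even and, all of $j_1,\dots,j_r$ being multiples of $n$,
\[
j_1-j_2+\dots-j_r\equiv j_1+j_2+\dots+j_r\equiv n \pmod{2n}.
\]
So $g$ acts on $P$ by a non-zero translation, a contradiction.

Therefore $E$ is empty. Then $r$ is even for every progression, so $g$ acts on each of them by a translation. These translations have finite order, hence are trivial, and $g=1$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Item (\ref{item-tf}) is Proposition \ref{p-torsion}, and item (\ref{item-rank}) follows from parts (b) and (c) of Proposition \ref{p-squares}. Parts (a) and (b) show that Proposition \ref{p-criterion} applies to $G$, which gives (\ref{item-subq}).

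Every element of $N/A$ has trivial square, so $N/A$ is abelian. As $G/N$ and $A$ are abelian too, $G$ is solvable of derived length at most $3$. If $G$ were metabelian, it would be virtually abelian by (\ref{item-tf}) and (\ref{item-subq}). Since $G$ is fg, all its subgroups would then be fg, contradicting (\ref{item-rank}).
\end{proof}

\begin{remark}
The subquotient predicted by Kropholler's theorem is $G/A\simeq C_2\wr\Z$. Indeed, for $g\in N$ as in (\ref{e-word}), an integer $i$ belongs to $E$ if and only if $g$ reverses the order of $i+n\Z$ for all large $n$. So $g\mapsto E$ is a well-defined homomorphism from $N$ to the group of finite subsets of $\Z$ of even size, under symmetric difference. Its kernel is $A$. The target is a vector space over $\Z/2\Z$ with basis the sets $\{i,i+1\}$. These are the images of the elements $s_is_{i+1}\in N$, and they are shifted by $t$.
\end{remark}

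\subsection{Final comments}

Theorem \ref{thm-main} is proved at this point. Since the theorem in \cite{LBMB} is stated for the particular groups built there, we check that the same steps apply to those groups as well.

Let $D=\langle a,b\mid a^2=b^2=1\rangle$, and fix integers $k_n\geq 2n+2$. The groups in question have the form
\[
\Gamma=\langle\sigma,\tau\rangle\leq\Z\times\prod_{n\geq1}\big(D^{k_n}\rtimes C_{k_n}\big).
\]
The element $\tau$ is trivial in $\Z$ and is the cyclic shift in the other factors. The element $\sigma$ projects to a generator of $\Z$. Its $n$-th component lies in $D^{k_n}$, with entry $a$ at position $1$, entry $b$ at position $n+1$, and trivial entries elsewhere.

Now let $N$ be generated by the elements $\sigma_i=\tau^i\sigma\tau^{-i}$, so that $\Gamma/N\simeq\Z$. Let $A$ consist of the elements of $N$ whose entries all lie in $\langle ab\rangle$ and are almost all trivial. This group is free abelian. Conjugation fixes the $\Z$-component and permutes the entries within each factor, possibly inverting them, which gives (b). If $g$ is a word in the $\sigma_i^{\pm1}$ and $n$ exceeds all the differences between its indices, then no entry of the $n$-th component of $g$ involves both $a$ and $b$. This gives (a). The $n$-th component of $(\sigma_0\sigma_n)^2$ is non-trivial, which gives (c).

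Finally, an element $g$ of finite order lies in $N$ and has trivial $\Z$-component. So it is a word of even length in the $\sigma_i^{\pm1}$, and its set $E$ has even size. If $\min E=0$ and $\max E=n$, the entry at position $n+1$ of the $n$-th component contains an odd number of letters $a$ and an odd number of letters $b$. It is then an odd power of $ab$, which has infinite order. Hence $E$ is empty, all entries of $g$ lie in $\langle ab\rangle$, and $g=1$. The proof of Theorem \ref{thm-main} now applies to $\Gamma$ unchanged.

\end{document}
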